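\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hp}{h_{\rm pl}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Unbounded level surfaces and planar continuity\\ in levelset percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Psi(y)=\sum_{x\in\eta}l(|x-y|)$ be the potential generated by a Poisson process $\eta$ in $\R^d$ and a positive non-increasing attenuation function $l$. We show that for $d\geq3$ the level surfaces of $\Psi$ percolate: for all $h$ in a non-empty open interval, each of the sets $\{\Psi>h\}$, $\{\Psi<h\}$ and $\{\Psi=h\}$ has an unbounded component. This holds under a mild condition on $l'$, which is satisfied by every power law for which $\Psi$ is finite and by exponential and Gaussian attenuation.

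For $d=2$ we prove that there is no percolation at the critical level, for every continuous $l$ for which $\Psi$ is finite. Hence the percolation function is continuous everywhere, which completes a result of Broman and Meester. Both theorems allow the points to carry bounded random charges of either sign. In particular, the nodal set of a symmetric shot noise field with such an attenuation function percolates when $d\geq 3$.
\end{abstract}

\section{Introduction}

The Boolean model divides $\R^d$ into the set covered by balls around the points of a Poisson process and its vacant complement. How these two sets share space depends on the dimension. In the plane they never percolate together, and at the critical point neither does (see \cite{MR}). For $d\geq3$ there is a range of parameters in which both percolate \cite{Sarkar}.

Broman and Meester \cite{BM} replaced the balls by an attenuation function and studied the level sets of the resulting potential. We ask whether the same picture holds for their model. Throughout, $l:(0,\infty)\to(0,\infty)$ is continuous and non-increasing, and
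\begin{equation}\label{eq:int}
\int_1^\infty r^{d-1}l(r)\,dr<\infty .
\end{equation}
Let $\eta$ be a Poisson process of rate $1$ in $\R^d$, $d\geq 2$. Give its points independent \emph{marks} $m_x$ with a common law $\nu$ on $[-1,1]\setminus\{0\}$, and set
\[
\Psi(y)=\Psi_\eta(y):=\sum_{x\in\eta}m_x\,l(|x-y|),
\]
where $l(0):=l(0+)$. The model of \cite{BM} is the \emph{unmarked} case $m_x\equiv1$, and there \eqref{eq:int} is necessary and sufficient for $\Psi$ to be finite. We allow $l(0)=\infty$ in the unmarked case only. Other rates are reduced to rate $1$ by rescaling $l$.

We write $\Psi_{>h}=\{y:\Psi(y)>h\}$, and define $\Psi_{\geq h}$, $\Psi_{<h}$ and $\Psi_{=h}$ similarly. A set \emph{percolates} if it has an unbounded connected component. By ergodicity each of these sets percolates with probability $0$ or $1$, and the same is true of its intersection with the plane $\R^2$, which we identify with $\R^2\times\{0\}\subset\R^d$. Put
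\[
h_c:=\sup\{h:\Psi_{>h}\text{ percolates a.s.}\},\qquad
\hp:=\sup\{h:\Psi_{>h}\cap\R^2\text{ percolates a.s.}\}.
\]
Our main result needs some control of the slope of $l$.

\begin{definition}
We call $l$ \emph{regular} if $\min(l,M)$ is Lipschitz for every $M<\infty$, and there are $\alpha>d$, $C<\infty$ and a function $\omega(r)=o(r^d)$ such that for almost every large $r$,
\begin{equation}\label{eq:reg}
e^{-\omega(r)}\leq-l'(r)\leq Cr^{-\alpha-1}.
\end{equation}
\end{definition}

Examples for $d\geq3$ are $r^{-\alpha}$ and $(1+r^2)^{-\alpha/2}$ with any $\alpha>d$, as well as $e^{-r}$, $e^{-r}/r$ and $e^{-r^2}$.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $l$ be regular. There are $\eps>0$ and $W<\infty$ such that almost surely, for every $h\in(\hp-\eps,\hp+\eps)$, each of the sets
\[
\Psi_{>h},\qquad\Psi_{<h},\qquad\Psi_{=h}
\]
percolates inside the slab $\R^2\times[-W,W]^{d-2}$. In particular $h_c>\hp$. If $\nu$ is symmetric then $\hp=0$, so that $h_c>0$ and the nodal set $\Psi_{=0}$ percolates.
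\end{theorem}

In the plane the situation is the opposite, and no regularity is needed.

\begin{theorem}\label{thm:plane}
Let $d=2$. Almost surely $\Psi_{\geq h_c}$ does not percolate, and there is no $h\in\R$ for which $\Psi_{=h}$ percolates.
\end{theorem}

Let $\theta_\geq(h)$ and $\theta_>(h)$ be the probabilities that the origin lies in an unbounded component of $\Psi_{\geq h}$ and of $\Psi_{>h}$. For the unmarked planar model, it is shown in \cite{BM} that these functions agree and are continuous for $h<h_c$. We can now include the critical level.

\begin{corollary}\label{cor:theta}
For the unmarked model with $d=2$, the functions $\theta_\geq$ and $\theta_>$ agree and are continuous on all of $(0,\infty)$.
\end{corollary}

\noindent{\bf Remark:} For $d\geq3$ we do not decide whether $\Psi_{\geq h_c}$ percolates. The recent proofs that critical Bernoulli percolation has no infinite cluster (see \cite{KN,WY} and the references in \cite{WY}) use that each random variable controls a single connection. Here one Poisson point can create many unrelated connections.
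\medskip

Percolation of level sets of random fields goes back to Molchanov and Stepanov \cite{MS}. In the plane, Alexander \cite{Alexander} proved that level lines are bounded for positively associated fields under regularity assumptions. Lachi\`eze-Rey and Muirhead \cite{LM} described the phase transition of planar shot noise with symmetric marks, under smoothness and decay assumptions. Baldasso \cite{Baldasso} excludes critical planar percolation under a quantitative decoupling hypothesis. The point of Theorem \ref{thm:plane} is that \eqref{eq:int} is enough, with no symmetry of the marks.

The closest result to Theorem \ref{thm:main} is that of Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV}. They proved that the nodal set percolates for $d\geq3$ for the Bargmann--Fock field and other smooth Gaussian fields with positive, rapidly decaying correlations. On lattices, strict inequalities such as $h_c>\hp$ are usually proved by local modifications, following Aizenman and Grimmett \cite{AG}. That route is obstructed here by the lack of finite energy pointed out in \cite{BM}, since any change of $\eta$ changes $\Psi$ everywhere.

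Like \cite{DRRV}, we make use of the continuous symmetries of the field, but in a different way. We bend the plane slightly, in a manner that depends on $\eta$, and show that the field on the bent surface exceeds a copy of the planar field by a uniform amount. The comparison of gain and cost is in the spirit of Imry and Ma \cite{IM}.

Section \ref{sec:crit} contains a finite-size criterion that applies to planes and to bent planes. Theorem \ref{thm:plane} and Corollary \ref{cor:theta} are deduced from it in Section \ref{sec:plane}. In Section \ref{sec:window} we show that the critical window in a plane is polynomially small. The bending construction and the proof of Theorem \ref{thm:main} are in Section \ref{sec:bend}.

\section{A finite-size criterion}\label{sec:crit}

From now on $l$ is bounded. Nothing is lost by this. In the unmarked case $h_c<\infty$ by \cite{BM}, and replacing $l$ by $\min(l,M)$ with $M>h_c+1$ changes none of the sets above at levels $h<M$. For bounded $l$, \eqref{eq:int} implies that the series defining $\Psi$ converges locally uniformly a.s., so $\Psi$ is continuous. Note that $-\Psi$ is a field of the same kind, with reflected mark law. Constants denoted by $C$ may depend on $d$, $l$ and $\nu$, and may change from line to line.

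For $\lambda\geq1$, let $\PP_\lambda$ be the law under which the intensity of the positively marked points is multiplied by $\lambda$ and that of the negatively marked points is divided by $\lambda$. Events that are increasing in the field are increasing in the former points and decreasing in the latter. They are therefore positively correlated, by the Harris--FKG inequality \cite[Chapter 20]{LP}.

For $R>0$ put $l_R=(l-l(R))_+$ and
\[
\Psi^R(y):=\sum_{x\in\eta}m_x\,l_R(|x-y|)+\int m\,\nu(dm)\int_{\R^d}(l-l_R)(|x|)\,dx .
\]
Thus the tail of the field is replaced by its mean under $\PP=\PP_1$. The value $\Psi^R(y)$ depends only on the points within distance $R$ of $y$, and $\Psi^R\to\Psi$ pointwise as $R\to\infty$.

An \emph{$r$-rectangle} is a closed axis-parallel rectangle in $\R^2$ with sides $2r$ and $r$. A set \emph{crosses} it if it contains a path in the rectangle joining the two short sides. An \emph{$r$-annulus} is the closed region between concentric axis-parallel squares of sides $r$ and $3r$. A set crosses it if it contains a path in the annulus joining the two boundaries.

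\begin{lemma}\label{lem:rsw}
There are universal constants $c_0>0$ and $c(\eps)>0$, $\eps\in(0,1)$, with the following property. Let $f$ be $\Psi$ or $\Psi^R$, under any $\PP_\lambda$, and let $h\in\R$ and $r>0$.
\begin{itemize}
\item[(i)] If $\{f>h\}$ contains a left-right crossing of $[0,r]^2$ with probability at least $1/2$, then it crosses an $r$-rectangle with probability at least $c_0$.
\item[(ii)] If $\{f>h\}$ crosses an $r$-rectangle with probability at most $1-\eps$, then it crosses an $r$-annulus with probability at most $1-c(\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
K\"ohler-Schindler and Tassion \cite[Theorem 1]{KST} prove the following. For each $\rho\geq1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ such that, for every positively associated bond percolation measure invariant under the symmetries of $\Z^2$, the probability of crossing a $2\rho n\times2n$ rectangle the long way is at least $\psi_\rho$ of the probability of crossing it the short way.

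Apply this on the lattice of mesh $r/(2n)$, calling an edge open if $f>h$ on all of it. Since $\{f>h\}$ is open, the lattice crossing probabilities converge to the continuum ones as $n\to\infty$. This gives (i) with $c_0=\psi_2(1/2)$. In (ii), a $3r\times r$ rectangle is crossed the short way with probability at most $\psi_3^{-1}(1-\eps)$. A crossing of the annulus contains such a crossing of one of four rectangles. By positive association we may take $c(\eps)=(1-\psi_3^{-1}(1-\eps))^4$.
\end{proof}

The truncation error will be measured by
\[
\delta(L):=L^{-d/4}\sup_{r\geq L}r^{3d/4}l(r).
\]
Monotonicity and \eqref{eq:int} give $r^dl(r)\to0$, so $\delta(L)=o(L^{-d/2})$.

\begin{lemma}\label{lem:trunc}
There is $C_1=C_1(d)$ such that for $L\geq1$, $k\geq0$, $L_k=6^kL$, $t>0$ and every ball $K\subset\R^d$ of radius $20L_k$,
\begin{align}
\PP\Big(\sup_K|\Psi^{L_{k+1}}-\Psi^{L_k}|>t\,6^{-k/4}\delta(L)\Big)&\leq C_16^{-k/4}/t,\label{eq:t1}\\
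\PP\Big(\sup_K|\Psi-\Psi^{L_k}|>3t\,6^{-k/4}\delta(L)\Big)&\leq3C_16^{-k/4}/t.\label{eq:t2}
\end{align}
\end{lemma}

\begin{proof}
For an open ball $B$ let $Z(B)$ be $\sum_{x\in\eta\cap B}m_x$ minus its mean. With $\mu=-dl$,
\[
\Psi^{L_{k+1}}(y)-\Psi^{L_k}(y)=\int_{(L_k,L_{k+1}]}Z(B(y,r))\,\mu(dr).
\]
For $y\in K$ all these balls lie in a fixed ball $K'$ of radius $26L_k$. Balls form a Vapnik--Chervonenkis class. Hence, given the number $N$ of points in $K'$, the expected supremum over balls of the conditionally centred sums is at most a dimensional constant times $\sqrt N$ \cite[Theorems 2.6.7 and 2.14.1]{VW}. The conditional and unconditional means differ by at most $|N-\E N|$. So the supremum in \eqref{eq:t1} has mean at most
\[
C_1L_k^{d/2}l(L_k)\leq C_16^{-kd/4}\delta(L)\leq C_16^{-k/2}\delta(L).
\]
Markov's inequality gives \eqref{eq:t1}. Summing over scales gives \eqref{eq:t2}, as $\sum_{j\geq0}6^{-j/4}<3$.
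\end{proof}

A random continuous map $F:\R^2\to\R^d$, defined on the same probability space as $\eta$, is called \emph{$L$-admissible} if two conditions hold. First, $|F(y)-y|\leq L/2$ for all $y$. Second, the pairs $(F|_U,\eta|_{U\times\R^{d-2}})$ and $(F|_{U'},\eta|_{U'\times\R^{d-2}})$ are independent whenever $U,U'\subset\R^2$ are Borel sets at distance at least $L$. The inclusion of $\R^2$ in $\R^d$ is $L$-admissible for every $L$.

The next result is proved by the familiar method of renormalisation with sprinkling. Put $\eps_0=1/2000$.

\begin{proposition}\label{prop:crit}
There is $A=A(d)$ with the following property. Let $L\geq1$ and let $F$ be $L$-admissible. Suppose that $\{\Psi\circ F>h\}$ crosses each $L$-rectangle with probability at least $1-\eps_0$. Then a.s.\ the set $\{\Psi\circ F>h-A\delta(L)\}\subset\R^2$ percolates and contains a circuit around every bounded set.
\end{proposition}

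\begin{proof}
Let $t=3C_1/\eps_0$ and $\delta=\delta(L)$. Define $h_0=h-3t\delta$ and $h_{k+1}=h_k-t6^{-k/4}\delta$, so that $h_k\geq h-6t\delta$. Let $p_k$ be the supremum, over all $L_k$-rectangles, of the probability that $\{\Psi^{L_k}\circ F>h_k\}$ does not cross the rectangle. By \eqref{eq:t2}, $p_0\leq2\eps_0$.

An $L_{k+1}$-rectangle contains two $12L_k\times L_k$ strips at distance $4L_k$. A lengthwise crossing of such a strip can be assembled from crossings of $11$ rectangles and $10$ squares, so it fails to exist with probability at most $21p_k$. By admissibility, the restrictions of $\Psi^{L_k}\circ F$ to the two strips are independent. Together with \eqref{eq:t1} this gives
\begin{equation}\label{eq:rec}
p_{k+1}\leq441p_k^2+\tfrac13\eps_06^{-k/4}.
\end{equation}
By induction $p_k\leq2\eps_0$ for all $k$. Hence $441p_k^2\leq p_k/2$ and $\sum_kp_k<\infty$.

Take $A=9t$. By \eqref{eq:t2}, the probability that $\{\Psi\circ F>h-A\delta\}$ fails to cross a given $L_k$-rectangle is at most $p_k+\eps_06^{-k/4}$, which is summable. A bounded number of such crossings produces a circuit around the $L_k$-annulus centred at the origin, and a lengthwise crossing of $[0,9L_k]\times[-L_k/2,L_k/2]$. By the Borel--Cantelli lemma both exist for all large $k$. The latter crossing joins the circuits of scales $k$ and $k+1$, and the claim follows.
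\end{proof}

For fixed $L$, the hypothesis holds in the plane for both $\Psi$ and $-\Psi$ once $h$ is sufficiently negative. In particular $\hp$ is finite.

\section{Continuity of the phase transition for $d=2$}\label{sec:plane}

Proposition \ref{prop:crit} loses $A\delta(L)$ in the level. We shall recover this loss by changing the intensity by $O(1/L)$ in a square of side $2L$. Such a change is too small to turn an event of vanishing probability into one of positive probability.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose that $\Psi_{\geq h}$ percolates a.s. We claim that there is $h'>h$ such that a.s.\ $\Psi_{>h'}$ percolates and contains a circuit around every bounded set.

An unbounded component of $\Psi_{\geq h}$ lies in a component of the open set $\Psi_{>h-\delta(L)}$, and the latter component is path connected. So $\Psi_{>h-\delta(L)}$ crosses the $L$-annulus centred at the origin with probability tending to $1$. Let $\mathcal C_L(g)$ be the event that $\Psi_{>g}$ crosses $[0,2L]\times[0,L]$. By Lemma \ref{lem:rsw}(ii),
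\begin{equation}\label{eq:toone}
\PP\big(\mathcal C_L(h-\delta(L))\big)\to1\qquad\text{as }L\to\infty.
\end{equation}

The function $r^{3/2}l(r)$ is positive and continuous and tends to $0$, so it attains its maximum on every half-line $[r_0,\infty)$. There are thus arbitrarily large $L$ with $\delta(L)=L\,l(L)$. We let $L\to\infty$ along these values.

Fix $s>0$ and put $\lambda=1+s/L$. Inside $K=[0,2L]^2$, add positively marked points and delete negatively marked points, independently, so that the two intensities are multiplied by $\lambda$ and $1/\lambda$. Call the new process $\eta'$ and its law $\PP'$. Divide $K$ into $16$ squares of side $L/2$. By the law of large numbers, with probability tending to $1$ the sum of $|m_x|$ over the added and deleted points is at least $c_1sL$ in each square, where $c_1>0$ depends only on $\nu$. The squares have diameter less than $L$, so on this event
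\[
\Psi_{\eta'}\geq\Psi_\eta+c_1sL\,l(L)=\Psi_\eta+c_1s\,\delta(L)\qquad\text{on }K.
\]
Choose $s=(A+2)/c_1$, and let $\mathcal B_L$ be the complement of $\mathcal C_L(h+(A+1)\delta(L))$. Then $\PP'(\mathcal B_L)\to0$ by \eqref{eq:toone}. The formula for the density of one Poisson law with respect to another gives
\[
\E'\big[(d\PP/d\PP')^2\big]=\exp\big(4L^2(\lambda-1)^2/\lambda\big)\leq e^{4s^2}.
\]
By the Cauchy--Schwarz inequality, $\PP(\mathcal B_L)\leq e^{2s^2}\PP'(\mathcal B_L)^{1/2}\to0$. For a large $L$ in our sequence, Proposition \ref{prop:crit} now proves the claim with $h'=h+\delta(L)$.

The claim shows that $h<h_c$ whenever $\Psi_{\geq h}$ percolates. So $\Psi_{\geq h_c}$ does not percolate, and neither does any $\Psi_{=h}$ with $h\geq h_c$. Applying the claim at all rational levels below $h_c$, we see that a.s., for every $h<h_c$, each bounded set is surrounded by a circuit in $\Psi_{>h}$. Hence $\Psi_{=h}$ does not percolate for these $h$ either.
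\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
Both functions vanish on $[h_c,\infty)$, and the levels $h<h_c$ are covered by \cite{BM}. It remains to show that $\theta_>(h)\to0$ as $h\uparrow h_c$. Suppose that the origin lies in an unbounded component of $\Psi_{>h}$ for every $h<h_c$. For each $n$, take paths in $\Psi_{>h}\cap[-n,n]^2$ from the origin to the boundary of the square, and let $h\uparrow h_c$. A subsequential Hausdorff limit is a connected subset of $\Psi_{\geq h_c}$ joining the origin to that boundary. So $\Psi_{\geq h_c}$ percolates, and this has probability $0$.
\end{proof}

\section{The critical window in a plane}\label{sec:window}

For the rest of the paper $d\geq3$ and $l$ is regular. We write points of $\R^d$ as $(u,z,v)$ with $u\in\R^2$, $z\in\R$ and $v\in\R^{d-3}$, and call $z$ the \emph{height}. Fix $\kappa\in(0,1]$ with $d+2\kappa\leq\alpha$, so that
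\begin{equation}\label{eq:slope}
|l'(r)|\leq C(1+r)^{-d-1-2\kappa}\qquad\text{for a.e. }r>0.
\end{equation}
The effect of moving points will be bounded in terms of
\[
M_\eta(y):=\sum_{x\in\eta}(1+|x-y|)^{-d-\kappa}.
\]
With probability tending to $1$ as $L\to\infty$, the unit cube at $j$ contains at most $\log(L+|j|)$ points for every $j\in\Z^d$. Hence, for balls $K$ of radius $10L$,
\begin{equation}\label{eq:M}
\PP\Big(\sup_KM_\eta\leq(\log L)^2\Big)\to1 .
\end{equation}

\begin{proposition}\label{prop:window}
There is $\sigma\in(0,1/4]$ such that for all large $n$ and $L=36^n$, each of the sets $\{\Psi>\hp-3L^{-\sigma}\}$ and $\{\Psi<\hp+3L^{-\sigma}\}$ crosses an $L$-rectangle with probability at least $1-\frac34\eps_0$. Moreover, the planar critical level of $-\Psi$ is $-\hp$.
\end{proposition}

The proof applies the OSSS inequality to crossing events, as in \cite{DRT,MV}. The inequality \cite{OSSS} concerns a $\{0,1\}$-valued function $X$ of finitely many independent variables, and a randomised algorithm that determines $X$ by revealing variables one at a time. If each variable is revealed with probability at most $\pi$, then
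\[
\operatorname{Var}X\leq\pi\sum_i\PP(X\text{ changes when variable $i$ is resampled}).
\]

\begin{proof}
Let $R=6^n$, so that $L=R^2$, and put $f=\Psi^R$ and $\eps=\eps_0/2$. Let $T$ be the supremum of the levels $h$ for which $\{f>h\}$ contains a left-right crossing of $[0,L]^2$, and let $a_L$ be a median of $T$ under $\PP$. By planar duality, $\{f<h\}$ contains a top-bottom crossing whenever $h>T$. So by Lemma \ref{lem:rsw}(i), each of $\{f>a_L-1/R\}$ and $\{f<a_L+1/R\}$ crosses an $L$-rectangle with probability at least $c_0$. We treat the first set. The second is treated in the same way using $-\Psi$.

Let $X$ be the indicator that $\{f>a_L-1/R\}$ crosses $[0,2L]\times[0,L]$, and let $q(\lambda)=\E_\lambda X$. Then $q$ is non-decreasing and $q(1)\geq c_0$.

\medskip\noindent\emph{Step 1: annuli.} Suppose that $\lambda\in[1,2]$ and $q(\lambda)\leq1-\eps$. Let $p(r)$ be the $\PP_\lambda$-probability that our set does not cross an $r$-rectangle. The argument for \eqref{eq:rec} gives $p(6r)\leq441p(r)^2$ for $r\geq R$, with no error term. Since $p(L)\geq\eps$, it follows that $p(6^jR)\geq\eps$ for $0\leq j\leq n$. By Lemma \ref{lem:rsw}(ii), a $6^jR$-annulus is crossed with probability at most $1-c(\eps)$. For concentric annuli with $j\geq1$, these events are independent.

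\medskip\noindent\emph{Step 2: a differential inequality.} Tile $\R^2$ by the closed squares of the grid $R\Z^2$. Our variables are the restrictions of $\eta$ to the columns $Q\times\R^{d-2}$ over these squares. The field $f$ on a square is determined by nine columns.

Choose a vertical line $\{u_1=iR\}$ with $i$ uniform in $\{0,\dots,2R\}$. Inspect $f$ on the squares of the rectangle that meet this line. Then keep inspecting any square of the rectangle that contains a point joined to the line by a path in $\{f>a_L-1/R\}$ within the squares already inspected. Every crossing meets the line, so this determines $X$.

The line passes within distance $R^{3/2}$ of the centre of a given square with probability at most $CR^{-1/2}$. If it does not, the column over that square is revealed only if the surrounding $6^jR$-annuli are crossed for all $1\leq j\leq n/2-1$. So for a suitable $\sigma\in(0,1/4]$ and large $n$, each column is revealed with probability at most
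\[
CR^{-1/2}+(1-c(\eps))^{n/2-2}\leq L^{-3\sigma}.
\]

Let $\Lambda_\lambda$ be the intensity measure of the marked process, and let $D_xX$ be the change in $X$ caused by adding the marked point $x$. Apply the Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP} in each column, conditionally on the other columns. It shows that the sum in the OSSS inequality is at most $2\int\E_\lambda|D_xX|\,\Lambda_\lambda(dx)$. Since $D_xX$ has the sign of the mark of $x$, Russo's formula \cite[Chapter 19]{LP} shows that this integral equals $\lambda q'(\lambda)$. Thus
\[
c_0\eps\leq q(\lambda)(1-q(\lambda))\leq4L^{-3\sigma}q'(\lambda)
\]
whenever $q(\lambda)\leq1-\eps$. For large $n$ this forces $q(1+L^{-2\sigma})>1-\eps$.

\medskip\noindent\emph{Step 3: from intensity to level.} Let $\lambda=1+L^{-2\sigma}$. A sample of $\PP_\lambda$ is obtained from $\eta$ by dividing the heights of the positively marked points by $\lambda$ and multiplying the other heights by $\lambda$. The distance from a point to any $y\in\R^2$ changes by a factor in $[1/\lambda,\lambda]$. By \eqref{eq:slope}, $f(y)$ therefore changes by at most $CL^{-2\sigma}M_\eta(y)$. Also, by \eqref{eq:t2} and $\delta(R)=o(R^{-3/2})$, we have $|\Psi-f|\leq1/R$ on the rectangle with probability tending to $1$.

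Using \eqref{eq:M}, we conclude that for large $n$ each of the sets $\{\Psi>a_L-L^{-\sigma}\}$ and $\{\Psi<a_L+L^{-\sigma}\}$ crosses an $L$-rectangle with probability at least $1-\frac34\eps_0$.

Finally, $A\delta(L)\leq L^{-\sigma}$ for large $n$. By Proposition \ref{prop:crit}, $\{\Psi>a_L-2L^{-\sigma}\}$ percolates in the plane, and $\{\Psi<a_L+2L^{-\sigma}\}$ contains planar circuits around all bounded sets. Hence $|\hp-a_L|\leq2L^{-\sigma}$, which gives the first assertion. Likewise the planar critical level of $-\Psi$ is within $2L^{-\sigma}$ of $-a_L$, and letting $n\to\infty$ gives the second.
\end{proof}

\section{Percolation of level surfaces}\label{sec:bend}

We first describe the idea, ignoring logarithmic factors. Consider a thin layer around a square of side $w$ in the plane. It contains about $w^2$ points, so one of its two halves contains about $w$ more points than the other. In law, this surplus is much the same as a displacement of \emph{every} point of the layer by $1/w$ towards the fuller side. If we lift the square out of the layer on that side, the field on it should therefore be larger by about $1/w$ everywhere.

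Different squares move in different directions, so the plane has to be bent. A vertical shear would distort distances by a factor $1+O(1/w)$, which could cancel the gain. Instead we bend space like an elastic plate, by a volume-preserving map whose strain near the plane is $O(1/w^2)$. The cost is then of smaller order than the gain.

The first lemma makes the statement about the surplus precise.

\begin{lemma}\label{lem:couple}
Let $N\geq1$ and $0<\gamma\leq1/2$. Let $\zeta_1,\dots,\zeta_N$ be independent and uniform on $[-1,1]$. Using additional independent randomness, one can construct $\zeta_1^*,\dots,\zeta_N^*\in[-1,1]$ with the following properties.
\begin{itemize}
\item[(i)] If $D$ is an independent uniform sign, then $D\zeta_1^*,\dots,D\zeta_N^*$ are independent and uniform on $[-1,1]$.
\item[(ii)] If $4\gamma^2N\leq1$, then with probability at least $1-\exp(-1/(32\gamma^2N))$ we have $\zeta_j^*\geq\zeta_j$ for all $j$, and $\zeta_j^*\geq\zeta_j+\gamma/3$ for all $j$ with $|\zeta_j|\leq1/2$.
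\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau$ map $[-1,-\gamma]$ onto $[-1,0]$ and $[-\gamma,1]$ onto $[0,1]$, increasing and affine on each piece. Then $\tau(\zeta)\geq\zeta$ always, and $\tau(\zeta)\geq\zeta+\gamma/3$ for $|\zeta|\leq1/2$. The moduli $|\tau(\zeta_j)|$ are uniform on $[0,1]$ and independent of the signs. The number $J$ of positive signs is binomial with parameters $N$ and $(1+\gamma)/2$.

Let $B$ be binomial with parameters $N$ and $1/2$, and let $\mathcal G=\{2J-N\leq1/(2\gamma)\}$. We have $(1+\gamma)^j(1-\gamma)^{N-j}\leq e^{\gamma(2j-N)}$. So for $k>N/2$,
\[
\PP(J\geq k,\ \mathcal G)\leq e^{1/2}\,\PP(B\geq k)\leq 2\,\PP(B\geq k)=\PP\big(\max(B,N-B)\geq k\big).
\]
For $k\leq N/2$ the last probability is $1$. Thus $J1_{\mathcal G}$ is stochastically smaller than $\max(B,N-B)$. From $J$ and an independent uniform variable we can therefore construct $J^*$, with the law of $\max(B,N-B)$, such that $J^*\geq J$ on $\mathcal G$.

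If $J^*\geq J$, reverse the signs of $J^*-J$ uniformly chosen negative values among the $\tau(\zeta_j)$. Otherwise reverse the signs of $J-J^*$ uniformly chosen positive values. Call the result $(\zeta_j^*)$. The signs of the $D\zeta_j^*$ are exchangeable and independent of the moduli, and the number of positive ones has the law of $B$. This proves (i).

The inequalities in (ii) hold on $\mathcal G$. Since $\E[2J-N]=\gamma N\leq1/(4\gamma)$, Hoeffding's inequality gives the stated bound on $\PP(\mathcal G)$.
\end{proof}

We now fix the scales. Choose $m_0>0$ with $\nu(|m|\geq m_0)\geq1/2$. With $\sigma$ from Proposition \ref{prop:window}, put
\[
w=L^{\sigma/4},\qquad b_0=(6\log L)^{1/d}.
\]
For $b>0$ let $S_b=\{(u,z,0):u\in\R^2,\ |z|\leq b\}$. For $e\in\R^2$ and $i\in\Z^2$, define the \emph{core} $Q_i=e+10wi+[-3w,3w]^2$ and the \emph{plateau} $P_i=e+10wi+[-4w,4w]^2$.

\begin{lemma}\label{lem:bend}
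Let $L$ be large, $b\in[b_0,12^3b_0]$ and $e\in\R^2$. From $\eta$ and an independent i.i.d.\ family of auxiliary variables, one for each core, one can construct a marked point process $\eta^*$ with the law of $\eta$, and a homeomorphism $G$ of $\R^d$, with the following properties.
\begin{itemize}
\item[(i)] $G$ maps $S_b$ into $S_{12b}$, and changes the $u$-coordinate of a point of $S_b$ by at most $1$.
\item[(ii)] For $U\subset\R^2$, the restrictions of $G$ and $\eta^*$ to $U\times\R^{d-2}$ are determined by $\eta$ and the auxiliary variables over the $30w$-neighbourhood of $U$.
\item[(iii)] Let $U\subset\R^2$ have diameter at most $3L$. With probability $1-o(1)$ as $L\to\infty$, uniformly in $U$, $b$ and $e$, every $y=(u,z,0)\in S_b$ with $u\in U$ satisfies
\[
\Psi_{\eta^*}(G(y))\geq\Psi_\eta(y)-w^{-1-3\kappa/4}+w^{-1-\kappa/2}\,1\Big\{u\in\bigcup_iQ_i\Big\}.
\]
\end{itemize}
\end{lemma}

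\begin{proof}
\emph{Step 1: the map.} Let $(D_i)_{i\in\Z^2}$ be independent uniform signs. Fix a smooth function $\chi:\R^2\to[0,1]$ that equals $1$ on $[-4,4]^2$ and is supported in $(-5,5)^2$. Fix a smooth, compactly supported function $g_0:\R\to\R$ with $g_0(z)=z^2/2$ on $[-1,1]$. Define
\[
\phi(u)=10b\sum_iD_i\,\chi\Big(\frac{u-e-10wi}{w}\Big),\qquad g(z)=w^2g_0(z/w),
\]
and consider the vector field
\[
V(u,z,v)=\big(-g'(z)\nabla\phi(u),\ \phi(u)+g(z)\Delta\phi(u),\ 0\big).
\]
Its divergence is $-g'\Delta\phi+g'\Delta\phi=0$. So its flow $(G_t)$ preserves volume. We put $G=G_1$.

For $j=0,1,2$, the derivatives of $V$ of order $j$ are bounded by $Cbw^{-j}$. Let $\Sigma$ be the symmetric part of the Jacobian matrix of $V$. Since $g(0)=g'(0)=0$ and $g''(0)=1$, the matrix $\Sigma$ vanishes when $z=0$. Hence
\begin{equation}\label{eq:strain}
\|\Sigma(u,z,v)\|\leq Cb|z|/w^2 .
\end{equation}
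Up to time $1$, a trajectory starting in $S_b$ stays at heights of order $b$. There the $u$-component of $V$ is $O(b^2/w)=o(1)$, and the $z$-component is at most $10b+o(1)$ in absolute value. This proves (i). Over the plateau $P_i$, the map $G$ simply adds $10bD_i$ to the height.

Let $\tilde\eta=G(\eta)$, with the marks carried along. Given the signs, $\tilde\eta$ has the law of $\eta$. It is therefore independent of the signs.

\medskip\noindent\emph{Step 2: the cost of bending.} Let $y\in S_b$ and $x\neq y$, and put $\rho_t=|G_t(x)-G_t(y)|$ and $\rho=\rho_0$. The logarithmic derivative of $\rho_t$ is bounded in absolute value by the maximum of $\|\Sigma\|$ on the segment from $G_t(x)$ to $G_t(y)$. As $\|\Sigma\|\leq Cb/w$, we have $\rho/2\leq\rho_t\leq2\rho$ for $t\leq1$. The heights on the segment are then at most $C(b+\rho)$ in absolute value, and \eqref{eq:strain} gives $|\rho_1-\rho|\leq Cb\rho(b+\rho)/w^2$. We also have $|\rho_1-\rho|\leq Cb$. Since $\kappa\leq1$,
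\[
|\rho_1-\rho|\leq Cb^2\min\Big\{1,\Big(\frac{1+\rho}{w}\Big)^2\Big\}\leq Cb^2\Big(\frac{1+\rho}{w}\Big)^{1+\kappa}.
\]
Using \eqref{eq:slope} and summing over $x\in\eta$, we obtain
\begin{equation}\label{eq:cost}
|\Psi_{\tilde\eta}(G(y))-\Psi_\eta(y)|\leq Cb^2w^{-1-\kappa}M_\eta(y)\qquad(y\in S_b).
\end{equation}

\medskip\noindent\emph{Step 3: moving the points.} Put $\gamma=w^{-1-\kappa/4}$. The \emph{layer} over $Q_i$ is $Y_i=Q_i\times[-b,b]^{d-2}$. Let $N_i$ be the number of points of $\tilde\eta$ in $Y_i$. To such a point, with height $z$ and mark $m$, assign the value
\[
\zeta=D_i\operatorname{sgn}(m)\,z/b .
\]
Condition on $N_i$ and on the marks and $(u,v)$-coordinates of these points. Then the values $\zeta$ are independent, uniform on $[-1,1]$, and independent of $D_i$. Apply Lemma \ref{lem:couple} to them, with separate additional randomness in each layer, and move each point to the height $D_i\operatorname{sgn}(m)\,b\,\zeta^*$. Points outside the layers stay where they are. The result is $\eta^*$.

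By Lemma \ref{lem:couple}(i), under the same conditioning the new heights in $Y_i$ are independent and uniform on $[-b,b]$. Different layers use independent data. So $\eta^*$ has the law of $\eta$, although it is no longer independent of the signs. Property (ii) is clear from the construction, since $G$ moves no point by more than $Cb$.

Divide each core into squares of side between $b$ and $2b$. Call $Y_i$ \emph{good} if the inequalities of Lemma \ref{lem:couple}(ii) hold in it, and if over each of these squares it contains a point of $\tilde\eta$ with $|z|\leq b/2$ and $|m|\geq m_0$.

The volume of $Y_i$ is $w^2L^{o(1)}$. So, outside an event of probability at most $e^{-w}$, we have $\gamma^2N_i\leq w^{-\kappa/3}$. The first requirement then fails with probability at most $\exp(-w^{\kappa/3}/32)$. The second fails over a given square with probability at most $\exp(-b^d/2)\leq L^{-3}$, and only $O(L^2)$ squares lie within distance $L$ of $U$.

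Hence, with probability $1-o(1)$, every layer whose plateau meets $U$ is good. By \eqref{eq:M}, we may also assume that $M_\eta(y)$ and $M_{\tilde\eta}(G(y))$ are at most $(\log L)^2$ for all $y\in S_b$ over $U$. We work on this event.

\medskip\noindent\emph{Step 4: the gain.} Let $y=(u,z,0)\in S_b$ with $u\in U$. We compare $\Psi_{\eta^*}$ with $\Psi_{\tilde\eta}$ at the point $G(y)$.

Every layer $Y_i$ with $u\notin P_i$ is at distance at least $w-1$ from $G(y)$, and its points are moved by at most $2b$. By \eqref{eq:slope}, all these layers together change the field at $G(y)$ by at most
\begin{equation}\label{eq:far}
Cb\,w^{-1-\kappa}M_{\tilde\eta}(G(y)).
\end{equation}

Now suppose that $u\in P_i$. The height of $G(y)$ lies in $D_i\cdot[9b,11b]$. Since $Y_i$ is good, its positively marked points move towards this height and its negatively marked points move away from it. So none of these moves decreases the field at $G(y)$.

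If moreover $u\in Q_i$, consider a point with $|\zeta|\leq1/2$ and $|m|\geq m_0$ over the small square containing $u$. It is moved by at least $\gamma b/3$. During the move, its height differs from that of $G(y)$ by at least $8b$, and its distance to $G(y)$ stays in $[8b,Cb]$. So this distance changes by at least $\gamma b/C$. As $b^d=O(\log L)$, the lower bound in \eqref{eq:reg} gives $-l'\geq L^{-o(1)}$ a.e.\ on $[8b,Cb]$. This single move therefore increases the field at $G(y)$ by at least
\[
m_0\gamma L^{-o(1)}\geq w^{-1-\kappa/2}.
\]
The errors \eqref{eq:cost} and \eqref{eq:far} add up to at most $w^{-1-\kappa}L^{o(1)}\leq w^{-1-3\kappa/4}$. This proves (iii).
\end{proof}

One application of the lemma gives a gain only over the cores. Four applications cover the plane.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=36^n$ be large. Let $e_1,\dots,e_4$ be the elements of $\{0,5w\}^2$. Start from a marked Poisson process $\eta_0$. For $j=1,\dots,4$, apply Lemma \ref{lem:bend} to $\eta_{j-1}$ with $b=12^{j-1}b_0$, $e=e_j$ and fresh auxiliary variables, and call the outcome $(\eta_j,G^{(j)})$. Then $\eta:=\eta_4$ has the required law.

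Let $F$ be the restriction of $G^{(4)}\circ\dots\circ G^{(1)}$ to $\R^2$. By part (i) of the lemma, each $G^{(j)}$ is applied to points of $S_{12^{j-1}b_0}$. Moreover $F(\R^2)\subset S_W$ with $W=12^4b_0$, and $u$-coordinates change by at most $4$ in total. By part (ii), and since $w=o(L)$, the map $F$ is $L$-admissible for $\eta$.

Every $y\in\R^2$ is within sup-distance $5w/2$ of one of the four grids $e_j+10w\Z^2$. At the corresponding step, the current image of $y$ lies over a core. Adding the four inequalities from part (iii), we find that on any given $L$-rectangle, with probability $1-o(1)$,
\[
\Psi_\eta\circ F\ \geq\ \Psi_{\eta_0}+w^{-1-\kappa/2}-4w^{-1-3\kappa/4}\ \geq\ \Psi_{\eta_0}+w^{-2}\ =\ \Psi_{\eta_0}+L^{-\sigma/2}.
\]
Apply Proposition \ref{prop:window} to $\eta_0$. For large $n$, it follows that the set $\{\Psi_\eta\circ F>\hp+L^{-\sigma/2}-3L^{-\sigma}\}$ crosses each $L$-rectangle with probability at least $1-\eps_0$.

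Fix such an $n$, large enough that $A\delta(L)\leq L^{-\sigma}$ and $\eps:=L^{-\sigma/2}-4L^{-\sigma}>0$. By Proposition \ref{prop:crit}, the set $\{\Psi_\eta\circ F>\hp+\eps\}$ percolates a.s. Since $F$ is continuous and has bounded displacement, $\Psi_{>\hp+\eps}$ percolates in the slab $\mathcal S=\R^2\times[-W,W]^{d-2}$.

The planar critical level of $-\Psi$ is $-\hp$. If $n$ is large enough for both fields, the same argument shows that $\Psi_{<\hp-\eps}$ percolates in $\mathcal S$ a.s. By monotonicity, a.s.\ both $\Psi_{>h}$ and $\Psi_{<h}$ percolate in $\mathcal S$ for all $h$ with $|h-\hp|<\eps$.

The statement about $\Psi_{=h}$ is now topological. Closures and boundaries are taken in $\mathcal S$. Let $O_+$ and $O_-$ be unbounded components of $\Psi_{>h}\cap\mathcal S$ and $\Psi_{<h}\cap\mathcal S$. Let $O$ be the component of $\mathcal S\setminus\overline{O_+}$ that contains $O_-$. Then $\partial O\subset\partial O_+\subset\Psi_{=h}$.

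The closed set $\mathcal S\setminus O$ is connected, because it consists of $\overline{O_+}$ and components of $\mathcal S\setminus\overline{O_+}$, each of which has a boundary point in $\overline{O_+}$. The convex set $\mathcal S$ is unicoherent: if it is the union of two closed connected sets, then their intersection is connected. Hence $\partial O=\overline O\cap(\mathcal S\setminus O)$ is connected. It is also unbounded. Otherwise the part of $\mathcal S$ outside a large ball would be a connected set that meets both $O$ and $O_+$ but avoids $\partial O$. So $\Psi_{=h}$ percolates in $\mathcal S$.

Finally, if $\nu$ is symmetric then $-\Psi$ has the law of $\Psi$, and Proposition \ref{prop:window} gives $\hp=-\hp=0$.
\end{proof}

\noindent{\bf Remark:} The lower bound in \eqref{eq:reg} was used only once, in Step 4 of the proof of Lemma \ref{lem:bend}, to turn a displacement of points into an increase of the field. We do not know whether Theorem \ref{thm:main} holds for every continuous $l$ satisfying \eqref{eq:int}.

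\end{document}
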